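# Lifetime of Layered Vortex States in Counterflow Quantum Turbulence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of thermal counterflow in the localized induction approximation (LIA) often degenerate into layers of straight vortices, while simulations with the full Biot–Savart law do not. We prove that the two models treat these layers in opposite ways. In the LIA, separated layers are nonlinearly stable at every counterflow velocity, and we find the critical Kelvin-wave amplitude at large velocity. With the periodic Biot–Savart law and sufficiently thin cores, almost every layered state reconnects in finite time. Up to a correction that vanishes with the core radius, its mean lifetime is at most $1/(\alpha\kappa L)$, uniformly in the velocity. Here $\alpha$ is the friction coefficient, $\kappa$ the circulation quantum and $L$ the vortex line density. For straight parallel and antiparallel lines the bound needs no correction at any core size, and its constant is optimal.

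## 1 Introduction

Thermal counterflow in superfluid $^4$He sustains a tangle of quantized vortices. A central result reviewed by Tsubota [1] is that simulations of this tangle need the intervortex interaction. Without it the vortices straighten, gather in planes normal to the flow and stop reconnecting [2,3]. To our knowledge, the evidence for this has been numerical and its explanation qualitative.

In this article we derive the fate of the layers from the equation of motion. Place $N$ nearly straight lines, normal to the flow, at random in a periodic cube of side $D$. Let $T$ be the time of the first reconnection and $r_0$ the reconnection distance. In the LIA we prove

$$P(T=\infty)\ge(1-2Nr_0/D)^{N-1}. \tag{1}$$

For the same initial states, the full Biot–Savart law gives

$$P(T>t)\le\exp\Big[-\alpha\kappa Lt+C\frac{\kappa}{\beta}\Big(1+\frac{\kappa t}{D^2}\Big)\Big]\quad\text{for all }t\ge0, \tag{2}$$

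provided that the local induction coefficient $\beta$ is large enough. Neither this condition nor $C$ depends on the counterflow velocity. Large $\beta/\kappa$ is the limit usually invoked to justify the LIA, so the LIA has the wrong long-time behavior even there.

Section 2 gives the background and the model. Sections 3 and 4 treat the LIA and the full Biot–Savart law respectively. Section 5 contains the conclusions.

## 2 Motivation and formulation

Schwarz encountered the layers in his LIA simulations, and removed them by occasionally rotating half of the vortices about the flow axis [2]. Adachi et al. reached a statistically steady tangle without this step by keeping the nonlocal velocity [3]. Baggaley [4] and Kondaurova et al. [5] found the Biot–Savart results to be fairly insensitive to the reconnection algorithm.

Nemirovskii remarked that it is unclear why the nonlocal term is so effective, since it does not prevent the creation of lines that wind around the box [6]. The closest work to ours is that of Dix and Zieve [7]. From simulations with a truncated interaction, they proposed that the nonlocal term causes additional reconnections which disrupt the layers. We prove that such reconnections must occur and bound the waiting time.

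### 2.1 Vortex filament model

We use units with $D=\kappa=1$. The counterflow is uniform, $\mathbf v_{ns}=V\mathbf e_z$ with $V\ge0$. A filament obeys Schwarz's equation [2,3]

$$\dot{\mathbf s}=\mathbf v_s+\mathbf u+\alpha\,\mathbf s'\times(\mathbf v_{ns}-\mathbf u)-\alpha'\mathbf s'\times[\mathbf s'\times(\mathbf v_{ns}-\mathbf u)], \tag{3}$$

$$\mathbf u=\beta\,\mathbf s'\times\mathbf s''+\mathbf w(\mathbf s),\qquad \mathbf w(\mathbf r)=\sum_m\oint\nabla G(\mathbf r-\mathbf s_m)\times d\mathbf s_m. \tag{4}$$

Here $\alpha>0$, and primes on $\mathbf s$ denote arc-length derivatives. The LIA sets $\mathbf w=0$.

The periodic function $G$ solves $-\nabla^2G=\phi-1$. The cutoff $\phi\ge0$ is smooth and radial, has unit integral and vanishes beyond the distance $r_0$. Outside that distance, $\nabla G$ is exactly the periodic Biot–Savart kernel. The remaining self-induction is represented by $\beta\simeq(4\pi)^{-1}\ln(r_0/a_0)$, where $a_0$ is the core radius. The field $\mathbf w$ has zero mean, so $\mathbf v_s$ is the mean superflow, which the heat current fixes.

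We allow any reconnection rule with two properties:

- Strands farther apart than $r_0$ do not reconnect.
- Two lines whose mean directions form an obtuse angle reconnect when they come within $r_0$.

Since the kernel is smooth, we may continue (3) beyond $T$ by letting lines cross. We do so only as a device in the proofs.

### 2.2 Layered states

Line $j=1,\dots,N$ closes through the box along an integer vector $\mathbf W_j\perp\mathbf e_z$ with coprime components. The total vorticity of a periodic flow vanishes, so $\sum_j\mathbf W_j=0$. Put

$$\ell_j=|\mathbf W_j|,\qquad \boldsymbol\tau_j=\mathbf W_j/\ell_j,\qquad \mathbf n_j=\mathbf e_z\times\boldsymbol\tau_j,\qquad L=\sum_j\ell_j .$$

We assume $2r_0L<1$. Each line is written as a graph,

$$\mathbf s_j=x\boldsymbol\tau_j+(\operatorname{Re}\zeta_j)\mathbf n_j+(\operatorname{Im}\zeta_j)\mathbf e_z,\qquad \zeta_j=Z_j(t)+h_j(x,t),$$

where the shape $h_j$ has period $\ell_j$ and zero mean. The vectors $\ell_j\mathbf n_j$ and $\mathbf e_z$ are periods of the box. The positions $Z_j=Y_j+iH_j$ therefore lie on the torus $\mathcal M=\prod_j\mathbb C/(\ell_j\mathbb Z+i\mathbb Z)$.

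**Probabilities refer to $Z(0)$ uniform on $\mathcal M$, with the smooth initial shapes held fixed.**

We write $\langle\cdot\rangle$ for the mean along a line and $\|\cdot\|$ for the $L^2$ norm over all lines. Bending is measured by $K=\|h_{xx}\|$. Constants $C$ depend only on $\alpha,\alpha',\phi$ and the $\mathbf W_j$. They never depend on $\beta$, $V$, $t$ or the shapes. We abbreviate

$$a=1-\alpha',\quad c=\alpha V,\quad \nu=\beta(\alpha+ia),\quad \eta=\frac1{\beta+c},\quad \mu=\frac K\eta,\quad b=\frac{\alpha\pi^2}{\max_j\ell_j^2}.$$

### 2.3 Equation for the graphs

In the frame moving with $\mathbf v_s+\alpha'\mathbf v_{ns}$, Eq. (3) reads, up to tangential motion,

$$\dot{\mathbf s}=a\mathbf u-\alpha\,\mathbf s'\times\mathbf u+c\,\mathbf s'\times\mathbf e_z .$$

Let $p=\zeta_x$ and $g=(1+|p|^2)^{1/2}$. A velocity with components $(v_1,v_2,v_3)$ in the basis $(\boldsymbol\tau,\mathbf n,\mathbf e_z)$ moves the graph at the rate $\Pi\mathbf v=v_2+iv_3-pv_1$. Expanding the cross product gives

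$$\Pi(\mathbf s'\times\mathbf v)=J\,\Pi\mathbf v,\qquad J\xi=\frac{i\xi-p\operatorname{Im}(\bar p\xi)}g,\qquad J^2=-1 .$$

Since $\Pi\mathbf s''=p_x/g^2$ and $\Pi\mathbf e_z=i$, we obtain the exact equation

$$\zeta_t=-c+\nu\zeta_{xx}+\mathcal N+f,\qquad\text{so that}\quad \dot Z=-c+\langle\mathcal N+f\rangle. \tag{5}$$

Here $f=(a-\alpha J)\Pi\mathbf w$ and $\mathcal N=\beta A(p)p_x+cB(p)$, with

$$A(p)=\frac{\alpha+aJ}{g^2}-(\alpha+ia),\qquad B(p)=1-\frac{1+p\operatorname{Re}p}{g}=-\frac{p^2}2+O(|p|^4). \tag{6}$$

The principal coefficient of (5) has eigenvalues $\beta(\alpha\pm ia)/g^2$. Thus (5) is a quasilinear parabolic system with a smooth lower-order term, and we use the standard theory of such systems [8]. Smooth data have a unique smooth local solution. It depends smoothly on data and parameters on compact time intervals, and it continues as long as its $H^2$ norm stays bounded.

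A periodic function $v$ of zero mean satisfies $\|v\|+\|v\|_\infty\le C\|v_x\|$ and $\frac\alpha4\|v_x\|^2\ge b\|v\|^2$. Let $f^0(x;Z)$ be the value of $f$ at $h=0$. For $K\le1$,

$$\|\mathcal N\|\le C\mu K,\qquad \|\mathcal N_x\|\le C\mu\|p_{xx}\|,\qquad \|f-f^0\|+\|(f-f^0)_x\|\le CK. \tag{7}$$

The first two bounds hold because $A$ and $B$ vanish to second order, $\|p\|_\infty\le CK$, and

$$\mathcal N_x=\beta Ap_{xx}+\beta(A'p_x)p_x+cB'p_x .$$

The third holds because $G$ is smooth. Bending changes $\mathbf w$ and its spatial derivatives by $O(\|h\|_\infty+\|p\|_\infty)$, and differentiating $(a-\alpha J)\Pi$ produces one factor $p_x$.

## 3 Localized induction approximation

### 3.1 Stability of the layers

**Theorem 1.** *There is a constant $K_0>0$ such that the following holds in the LIA for all $\beta>0$ and $V\ge0$. If*

$$K(0)\le K_c:=\frac{K_0\beta}{\beta+\alpha V},$$

*then $K(t)\le K(0)e^{-b\beta t}$. If the initial heights $H_j$ are also more than $2r_0$ apart, no reconnection ever occurs. In particular, (1) holds.*

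*Proof.* With $f=0$, Eqs. (5) and (7) give

$$\tfrac12\frac{dK^2}{dt}=-\operatorname{Re}\sum_j\int\bar p_{xx}\,p_t\,dx\le-(\alpha\beta-C\mu)\|p_{xx}\|^2 .$$

Choose $K_0\le1/3$ so small that $K\le3K_c$ implies $C\mu\le\alpha\beta/4$, both here and in (11) and (14) below. The decay of $K$ and global existence follow.

Moreover $|\dot Z+c|\le C\mu K\le C\beta K$. Integration in time gives

$$|\zeta_j(x,t)+ct-Z_j(0)|\le CK_0 .$$

We decrease $K_0$ until this is less than $r_0/2$. Different lines then stay more than $r_0$ apart. So do different strands of one line, whose unperturbed spacing is $1/\ell_j>2r_0$.

Finally, $N$ uniform points on a circle of unit length have all gaps larger than $2r_0$ with probability $(1-2Nr_0)^{N-1}$. ∎

### 3.2 Critical amplitude at large velocity

The scaling $K_c\propto1/V$ is optimal. To show this we reduce (5) to a Burgers-type equation. Such equations are known for driven lines [9], and the link between complex Burgers singularities and zeros of solutions of the heat equation was studied by Poláčik and Šverák [10].

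Define

$$E(\xi,t)=\sum_{n\ge0}\frac{\xi^n}{n!}e^{-(\alpha+ia)n^2t},\qquad \lambda_*=\inf\{|\xi|:E(\xi,t)=0\text{ for some }t>0\}.$$

The number $\lambda_*$ depends only on $a/\alpha$. Since $|E-1|\le e^{|\xi|}-1$, we have $\lambda_*\ge\ln2$. For $t>0$, $E$ is a nonconstant entire function of order zero and so has a zero. Hence $\lambda_*$ is finite.

**Proposition 1.** *In the LIA, start one line with the Kelvin wave $h=-(2\nu\lambda/c)e^{ikx}$, where $k,\lambda\ne0$. Let $V\to\infty$ at fixed $\beta,k,\lambda$. If $|\lambda|<\lambda_*$, the line straightens and $\sup_tK(t)/K(0)$ stays bounded. If $|\lambda|>\lambda_*$, this ratio tends to infinity.*

The critical amplitude is therefore

$$\frac{2\lambda_*\beta\sqrt{\alpha^2+(1-\alpha')^2}}{\alpha V},$$

whatever the wavelength.

*Proof.* Put $\zeta=Z(0)-ct+\Theta/c$. Then

$$\Theta_t=\nu\Theta_{xx}+\beta A(\Theta_x/c)\Theta_{xx}+c^2B(\Theta_x/c).$$

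By (6), this equation is smooth in $1/c$, with limit $\Theta_t=\nu\Theta_{xx}-\Theta_x^2/2$. Solutions therefore converge in $H^2$ on compact time intervals on which the limit solution exists.

The Cole–Hopf substitution $\psi=e^{-\Theta/2\nu}$ turns the limit into $\psi_t=\nu\psi_{xx}$. Hence $\psi=E(\lambda e^{ikx},\beta k^2t)$.

If $|\lambda|<\lambda_*$, then $\psi$ never vanishes and tends to 1. At some fixed time $\|\Theta_{xx}\|<K_0\beta/2$. For large $c$ this gives $K\le K_c$, and Theorem 1 applies from then on.

If $|\lambda|>\lambda_*$, then $E$ has no zero in $|\xi|<|\lambda|$ initially but has one later. By the argument principle, $\psi$ vanishes at some first time $t_*$. Since $\langle\psi\rangle=1$, we have $\max|\psi|\ge1$ while $\min|\psi|\to0$. Thus $\|\Theta_{xx}\|\to\infty$ as $t\uparrow t_*$. Convergence at each $t<t_*$ proves the claim. ∎

## 4 Full Biot–Savart law

We now restore $\mathbf w$. Our main result concerns the same initial states as Theorem 1.

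**Theorem 2.** *There are constants $\beta_0$ and $C$ such that, for all $\beta\ge\beta_0$, all $V\ge0$ and all shapes with $K(0)\le K_c$,*

$$P(T>t)\le\exp[-\alpha Lt+C(1+t)/\beta]\qquad(t\ge0).$$

*Hence $T$ is finite almost surely, and its mean is at most $(1+C/\beta)/(\alpha L)$.*

The proof shows that surviving states expand in volume, although the available volume is finite. For point vortices without friction, conservation of volume gives the opposite conclusion that collisions have probability zero [11].

### 4.1 Expansion of phase volume

Put $F_j(Z)=\langle f^0_j\rangle$. If the lines were held straight, they would obey

$$\dot Z_j=-c+F_j(Z). \tag{8}$$

**Lemma 1.** *The divergence of $F$ in the $2N$ variables $Y_j,H_j$ is*

$$\operatorname{div}F=\alpha L+\alpha\sum_{j}\sum_{m\ne j}\frac{\boldsymbol\tau_j\cdot\boldsymbol\tau_m}{\ell_j}\iint\phi(\mathbf s_j-\mathbf s_m)\,dx\,dx' . \tag{9}$$

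*If $\varepsilon\ge0$ and all obtuse pairs of straight lines are at least $r_0-\varepsilon$ apart, then $\operatorname{div}F\ge\alpha L-C\varepsilon$.*

*Proof.* A straight line induces no velocity on itself, because $\nabla G$ is odd. Let $(w_1,w_2,w_3)$ be the field of the other lines, in coordinates $(x,y,z)$ along $(\boldsymbol\tau_j,\mathbf n_j,\mathbf e_z)$. Then $F_j=(a-i\alpha)\langle w_2+iw_3\rangle$, so

$$\partial_{Y_j}\operatorname{Re}F_j+\partial_{H_j}\operatorname{Im}F_j=a\langle\partial_yw_2+\partial_zw_3\rangle+\alpha\langle\partial_yw_3-\partial_zw_2\rangle .$$

By incompressibility, the first average equals $-\langle\partial_xw_1\rangle=0$. The second is the mean $\boldsymbol\tau_j$ component of the curl of this field. By (4) and $\sum_m\mathbf W_m=0$, that curl is

$$\sum_{m\ne j}\oint[\phi(\mathbf r-\mathbf s_m)-1]\,d\mathbf s_m=\mathbf W_j+\sum_{m\ne j}\boldsymbol\tau_m\int\phi(\mathbf r-\mathbf s_m)\,dx' .$$

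Summing over $j$ gives (9). Only obtuse pairs contribute negative terms, and $\phi\le C\varepsilon$ beyond the distance $r_0-\varepsilon$. ∎

The term $\alpha L$ comes from holding the mean superflow fixed while a line is displaced. It is independent of $V$, of $\alpha'$ and of the positions of the lines. In the LIA it is absent.

### 4.2 Bending induced by the interaction

Lines of different directions bend one another. Since $K_c\to0$ as $V\to\infty$, we must show that this bending decreases equally fast.

**Lemma 2.** *If $\beta$ is large enough and $K(0)\le K_c$, the solution of (5) exists for all time, and*

$$K(t)\le K(0)e^{-b\beta t}+C\eta\le2K_c. \tag{10}$$

*Proof.* We first construct the ripple forced on each line. The field of the straight line $m$ depends only on $z-H_m$ and $\mathbf n_m\cdot\mathbf r-Y_m$, with period $1/\ell_m$ in the latter. On line $j$ the latter variable equals

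$$\theta_{jm}=x\,\mathbf n_m\cdot\boldsymbol\tau_j+Y_j\,\boldsymbol\tau_m\cdot\boldsymbol\tau_j-Y_m .$$

It depends on $x$ only if $\boldsymbol\tau_m\ne\pm\boldsymbol\tau_j$. Therefore

$$f_j^0-F_j=\sum_{m,k}f_{jmk}(H_j-H_m)\,e^{ik\theta_{jm}},$$

where the sum runs over those $m$ and over $k\in2\pi\ell_m\mathbb Z\setminus\{0\}$. The coefficients and their derivatives decay faster than any power of $k$. Define

$$Q_j(x;Z)=\sum_{m,k}\frac{f_{jmk}\,e^{ik\theta_{jm}}}{d_{jmk}},\qquad d_{jmk}=\nu k^2(\mathbf n_m\cdot\boldsymbol\tau_j)^2+ikc(1-\boldsymbol\tau_m\cdot\boldsymbol\tau_j).$$

Then $-c\sum_m\partial_{Y_m}Q-\nu Q_{xx}=f^0-F$. We have

$$\operatorname{Re}d_{jmk}\ge\beta/C,\qquad |k|c(1-\boldsymbol\tau_m\cdot\boldsymbol\tau_j)\le(1+|a|/\alpha)|d_{jmk}| .$$

Thus $|d_{jmk}|\ge1/(C\eta)$. It follows that $Q$, and each of its derivatives in $x$ and $Z$, is $O(\eta)$.

The remainder $\chi=h-Q(\cdot\,;Z(t))$ has zero mean. Up to a term independent of $x$, it satisfies

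$$\chi_t=\nu\chi_{xx}+\mathcal N+(f-f^0)-D_ZQ\,\langle\mathcal N+f\rangle .$$

Let $R=\|\chi_{xx}\|$ and $S=\|\chi_{xxx}\|$. Then $\|p_{xx}\|\le S+C\eta$ and $\mu\eta=K\le C(S+\eta)$. As long as $K\le3K_c$, Eq. (7) gives

$$\tfrac12\frac{dR^2}{dt}\le-(\alpha\beta-C\mu)S^2+CS(S+\eta). \tag{11}$$

For large $\beta$, Young's inequality bounds the right side by

$$-\tfrac14\alpha\beta S^2+C\eta^2/\beta\le-b\beta R^2+C\eta^2/\beta .$$

Hence $R(t)\le R(0)e^{-b\beta t}+C\eta/\beta$. Since $|K-R|\le C\eta$, the first inequality of (10) follows. The second holds once $K_0\beta\ge C$. Thus $K$ never reaches $3K_c$, and the solution is global. ∎

### 4.3 Proof of Theorem 2

Let $\Phi_t:\mathcal M\to\mathcal M$ send $Z(0)$ to $Z(t)$ under the full equation (5), with the initial shapes fixed. We show that $\Phi_t$ is one-to-one and that its Jacobian grows almost as in Lemma 1. The tool is a cone argument of the kind used for inertial manifolds [12].

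**Linearized equation.** Vary the initial positions by $\delta Z(0)\ne0$, and put $\sigma=\|\delta p\|$, so that $\sigma(0)=0$. We have

$$\delta\mathcal N=\beta A\,\delta p_x+\beta(A'\delta p)p_x+cB'\delta p .$$

As in (7),

$$\|\delta\mathcal N\|\le C\mu\|\delta p_x\|,\qquad|\langle\delta\mathcal N\rangle|\le C\mu\sigma,\qquad\|\delta f-D_Zf^0\,\delta Z\|\le C(K|\delta Z|+\sigma). \tag{12}$$

The middle bound uses the integration by parts $\langle A\,\delta p_x\rangle=-\langle(A'p_x)\delta p\rangle$.

Averaging the linearization of (5) along each line gives

$$|\delta\dot Z-DF\,\delta Z|\le CK|\delta Z|+C(1+\mu)\sigma . \tag{13}$$

Pairing it with $-\delta p_x$ gives, for large $\beta$,

$$\tfrac12\frac{d\sigma^2}{dt}\le-(\alpha\beta-C\mu)\|\delta p_x\|^2+C\|\delta p_x\|(|\delta Z|+\sigma)\le-b\beta\sigma^2+\frac{C_1}\beta|\delta Z|^2 . \tag{14}$$

**Invariant cone.** Put $\Gamma^2=2C_1/b$. We claim that, at all times,

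$$\sigma<\Gamma|\delta Z|/\beta. \tag{15}$$

This holds initially. Suppose equality is reached at some first time. Until then, (13) and $\mu\le\beta$ give $|\delta\dot Z|\le C_2|\delta Z|$, so $\delta Z$ has not vanished. At that time (14) yields

$$\frac d{dt}\ln\frac\sigma{|\delta Z|}\le-\frac{b\beta}2+C_2 .$$

The right side is negative for large $\beta$. This contradicts first equality and proves (15).

**Jacobian.** By (15), the matrix $\mathsf M=D\Phi_t$ is invertible everywhere. Hence $\Phi_t$ is a covering of the torus. It is homotopic to the identity, so it has one sheet and is a diffeomorphism.

Write $\dot{\mathsf M}=(DF+\mathsf E)\mathsf M$. Equations (10), (13) and (15) give

$$|\mathsf E|\le CK+C(1+\mu)/\beta\le C(e^{-b\beta t}+1/\beta).$$

Before $T$, obtuse pairs of lines are more than $r_0$ apart. The straight lines at the positions $Z$ are then at least $r_0-CK$ apart for these pairs. On the set $\{T>t\}$, Liouville's formula, Lemma 1 and (10) give

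$$\ln\det\mathsf M(t)=\int_0^t(\operatorname{div}F+\operatorname{tr}\mathsf E)\,dt'\ge\alpha Lt-C(1+t)/\beta .$$

The image of this set has normalized volume at most one. Therefore

$$1\ge\int_{\{T>t\}}\det\mathsf M\,dP\ge P(T>t)\,e^{\alpha Lt-C(1+t)/\beta}.$$

This is the stated bound. We enlarge $\beta_0$ so that $C/\beta_0\le\alpha L/2$. Integration over $t$ then gives the bound on the mean. ∎

### 4.4 Arbitrary core size

A weaker statement holds without any condition on $\beta$. Given a tolerance $0\le K_*\le1$, let $T_*$ be the first time at which either a reconnection occurs or $K$ exceeds $K_*$.

**Theorem 3.** *For all $\beta>0$, $V\ge0$ and $K(0)\le K_*$,*

$$P(T_*>t)\le\exp[-\alpha Lt+C\varepsilon e^{Ct}],\qquad\varepsilon=K_*+(\beta+\alpha V)K_*^2 .$$

*Proof.* Before $T_*$, Eqs. (5) and (7) give $|\dot Z+c-F(Z)|\le C\varepsilon$. By Gronwall's inequality, the true lines stay within $C\varepsilon e^{Ct}$ of the straight lines that solve (8) with the same $Z(0)$.

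Along that solution, Lemma 1 gives $\operatorname{div}F\ge\alpha L-C\varepsilon e^{Ct}$. The flow of (8) is a diffeomorphism of $\mathcal M$. The last step of Sec. 4.3, applied to this flow and to the set $\{T_*>t\}$, proves the bound. ∎

Two cases are of particular interest.

**Parallel and antiparallel lines.** Suppose that all $\boldsymbol\tau_j=\pm\boldsymbol\tau_1$ and that the lines are initially straight. This idealizes the degenerate state shown in Ref. 7. Then $f^0$ is independent of $x$, the lines remain straight, and we may take $K_*=0$. Restoring units,

$$P(T>t)\le e^{-\alpha\kappa Lt}, \tag{16}$$

for every $N$, $\beta$, $V$ and $t$.

**Strong counterflow.** Take arbitrary directions, any fixed $\beta$, $K(0)\le K_c$ and $K_*=c^{-2/3}$. Then $\varepsilon\to0$ as $V\to\infty$, so

$$\limsup_{V\to\infty}P(T_*>t)\le e^{-\alpha\kappa Lt}.$$

Here $K_*/K_c\to\infty$. The layers therefore either reconnect or bend far beyond the stable range of Sec. 3.

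### 4.5 Optimality

The rate in (16) is attained. Take two straight lines with $\mathbf W_1=-\mathbf W_2=\mathbf e_x$, so that $L=2$. Their separation $\mathbf r=(y,z)$ is initially uniform on the unit torus and obeys

$$\dot{\mathbf r}=2\alpha\,(\nabla G_2(\mathbf r)+V\mathbf e_y),\qquad G_2=\int_0^1G\,dx .$$

Outside the disc $|\mathbf r|\le r_0$, this field has divergence exactly $2\alpha$. On the boundary of the disc, $\nabla G_2=-\mathbf r/(2\pi r_0^2)+O(r_0)$. For fixed $V$ and small $r_0$, the flow there points strictly inward.

A backward trajectory from outside the disc therefore never enters it. The survivors at time $t$ fill the whole exterior, and

$$P(T>t)=(1-\pi r_0^2)\,e^{-\alpha Lt}.$$

Since $r_0$ can be arbitrarily small, neither the rate nor the prefactor in (16) can be improved in general.

The long range of the interaction is also needed. Suppose the Biot–Savart kernel is truncated at a distance $d$, with $r_0\le d<1/N$. Straight lines whose heights are more than $d$ apart feel no nonlocal velocity, so $P(T=\infty)\ge(1-Nd)^{N-1}$. A truncation such as that of Ref. 7 thus retains permanent layered states when they are dilute enough.

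## 5 Conclusions

We have compared the layered states of counterflow under the two standard laws of vortex motion. In the LIA, separated layers attract nearby states at every velocity, and the critical Kelvin-wave amplitude falls as $1/V$. Under the periodic Biot–Savart law, mutual friction expands phase volume at a rate of at least $\alpha\kappa L$, up to the corrections in (2). For thin cores, almost every layered state therefore reconnects. For $\alpha=0.098$, the value at 1.6 K [3], and $L=2\times10^3\ \mathrm{cm^{-2}}$, the time $1/(\alpha\kappa L)$ is about 5 s.

The results have three limits.

- We have not evaluated $\beta_0$, which depends on the winding vectors, the cutoff and the friction coefficients. We do not claim that Theorem 2 reaches the value $\beta/\kappa\approx1$ of helium simulations. Theorems 1 and 3 and Eq. (16) do hold there.
- We use the exactly periodic interaction with a prescribed mean counterflow, whereas simulations usually keep finitely many periodic images.
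- Our analysis ends at the first reconnection. It remains open to prove that later reconnections sustain a statistically steady tangle with $L=\gamma^2v_{ns}^2$.
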